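# Band-Center Singularities of Random-Mass Dirac Fermions at Large Correlation Length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takeda and Ichinose reported numerically that the band-center singularities of the one-dimensional random-mass Dirac fermion turn from logarithms into powers of the energy when the correlation length of the mass becomes large. Existing theorems fix the disorder before sending the energy to zero, and do not reach this regime. For Gaussian masses we prove asymptotic formulas for the integrated density of states $N(E)$ and the localization length that are uniform in the correlation length. They show no transition and no power law at the band center. Instead, a new singularity $N(E)\propto|\log E|^{-1/3}$ holds over a range of $\log E$ that diverges with the correlation length. We compute its amplitude exactly, and it is the same for exponential and power-law correlations. For a mass of local roughness $\kappa$ the exponent is $(1-\kappa)/(1+\kappa)$. We also determine $N(E)$ at all higher energies in the limit of large correlation length.

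## I. Introduction

For a white-noise mass, the one-dimensional Dirac fermion has the Dyson singularity $N(E)\propto|\log E|^{-2}$, and its localization length grows as $|\log E|$ [1,2]. Takeda and Ichinose [3] studied exponentially and power-law correlated masses by transfer matrices. For long correlations they fitted $\xi(E)\propto E^{-\beta}$ with $\beta\approx0.5$, and concluded that a phase transition occurs as the correlation length $\lambda$ is varied.

In this paper we determine what happens at large $\lambda$. The limit $E\to0$ at fixed disorder is well understood. Kotowski and Virág [4] proved Dyson's law for independent and weakly dependent hoppings, and De Moor, Sadel and Schulz-Baldes [5] proved the logarithmic law for the localization length. Scaling arguments predict modified logarithmic exponents for power-law correlations [6,7], and heavy-tailed hoppings also modify them [8]. These results do not say how small $E$ must be when $\lambda$ is large.

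The same regime is the pseudogap regime of the fluctuating gap model of Peierls chains. There it has been studied numerically and by WKB arguments [9–12]. Bartosch and Kopietz [9] found that the position and the height of the minimum of the density of states decrease as $\lambda^{-0.35}$ at fixed variance. Bartosch [11] fitted the central peak with a logarithmic exponent that drifts with $\lambda$. To our knowledge, neither the form of this peak nor a theorem uniform in $\lambda$ has been obtained.

The plan is as follows. In Sec. II we compare the number of levels with the number of deep valleys of the integrated mass. This correspondence comes from the strong-disorder renormalization group [13] and has been used rigorously at fixed disorder [4,14]. We need it with errors that are small compared with the density of zeros of the mass. In Sec. III we prove the uniform formulas, compute the amplitude of the $|\log E|^{-1/3}$ law, and treat the nonstationary mass considered at the end of Ref. [3]. Section IV contains the conclusion.

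## II. Models and valleys of the integrated random mass

The Hamiltonian is $-i\sigma^z\partial_x+m(x)\sigma^y$. In place of the piecewise constant mass simulated in Ref. [3], we take a continuous, centered, stationary Gaussian mass with

$$\mathbb E\,m(x)m(y)=\Delta^2\,r\big((x-y)/\lambda\big).$$

We assume that $r(t)\to0$ at infinity and that

$$1-r(t)\sim|t|^{2\kappa}\quad(t\to0),\qquad \int_0^T\!\!\int_0^T r(x-y)\,dx\,dy\sim A^2T^{2H}\quad(T\to\infty),\tag{1}$$

with $0<\kappa<1$, $\frac12\le H<1$ and $A>0$. The symbol $\sim$ means that the ratio tends to one. Put

$$K=\Delta\lambda\ge1,\qquad E_*=\Delta K^{-\kappa/(1+\kappa)},\qquad\theta=\frac{1-\kappa}{1+\kappa}.$$

The scale $E_*$ follows from dimensional analysis near a zero of the mass.

Theorems are stated in general units, but all lemmas and proofs use units with $E_*=1$. Then $\Delta=\lambda^\kappa\ge1$ and $K^\theta/\lambda=1/\Delta$. Moreover,

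$$\mathbb E\,(m(x)-m(y))^2\le C|x-y|^{2\kappa},\tag{2}$$

and the left side tends to $2|x-y|^{2\kappa}$ as $K\to\infty$. Constants $c,C>0$ depend only on $r$. We write $\|m\|$ for the maximum of $|m|$ on the interval under discussion.

### A. Phase and valleys

After a constant spin rotation, the eigenvalue equation and its phase $\varphi=\arg(u+iv)$ obey

$$u'=-mu-Ev,\qquad v'=mv+Eu,\qquad\varphi'=E+m\sin2\varphi.\tag{3}$$

For $E>0$ the phase crosses multiples of $\pi/2$ only upwards. On an interval $I$, start from $\varphi=0$ and let $\pi\Theta_I(E)$ be the final phase. With $v=0$ at both ends of $I$, the number of eigenvalues in $(0,E]$ is $\lfloor\Theta_I(E)\rfloor$.

Let $W(x)=\int_0^xm$. A *$t$-valley* is a triple $x<y<z$ with $W(x)-W(y)\ge t$ and $W(z)-W(y)\ge t$. Let $V_I(t)$ be the largest number of non-overlapping $t$-valleys in $I$. A subscript $\ell$ stands for $I=[0,\ell]$. Clearly

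$$\pi\Theta_\ell\le E\ell+\int_0^\ell|m|,\qquad V_\ell(t)\le\frac1{2t}\int_0^\ell|m|.\tag{4}$$

Let $Q$ denote either $\Theta$ or $V$. For adjacent intervals,

$$|Q_{I\cup J}-Q_I-Q_J|\le1.\tag{5}$$

For $\Theta$ this holds because the phase flow preserves order and commutes with $\varphi\mapsto\varphi+\pi$. For $V$ it holds because at most one valley straddles the junction. In addition, $V$ is superadditive.

The mass is mixing, so the subadditive ergodic theorem gives deterministic densities

$$N(E)=\lim_{L\to\infty}\frac{\Theta_L(E)}L,\qquad\nu(t)=\lim_{L\to\infty}\frac{V_L(t)}L,$$

almost surely and in mean. They satisfy

$$\mathbb EV_\ell(t)\le\ell\,\nu(t)\le\mathbb EV_\ell(t)+1.\tag{6}$$

Let $w$ be the integrated mass for $\Delta=\lambda=1$, and let $n(s)$ be its density of $s$-valleys. Since $W(x)$ has the law of $Kw(x/\lambda)$,

$$\nu(t)=\lambda^{-1}n(t/K).$$

**Lemma 1.** *Suppose $0<E\ell<1$ and $|m|\le M$ on $[0,\ell]$. Put $t_-=\log(1/E\ell)$ and $t_+=\log(1+2M/E)$. Then*

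$$V_\ell(t_+)-\tfrac12\le\Theta_\ell(E)\le V_\ell(t_-)+\tfrac32.$$

*Proof.* The substitution $(u,v)\to(v,-u)$ shifts $\varphi$ by $\pi/2$ and reverses the sign of $m$. Statements about rises of $W$ in one quadrant therefore give statements about falls in the next.

Suppose $\varphi$ goes from $0$ to $\pi/2$ on $[a,b]$. The functions $f=e^Wu$ and $\tilde f=e^{-W}v$ satisfy $f'=-Ee^{2W}\tilde f$ and $\tilde f'=Ee^{-2W}f$, with $\tilde f(a)=f(b)=0$. Since $f$ is positive and decreasing,

$$f(a)=E^2\iint_{a<x<y<b}e^{2(W(y)-W(x))}f(x)\,dx\,dy\le f(a)E^2\ell^2\max_{a\le x\le y\le b}e^{2(W(y)-W(x))}.$$

Thus $W$ rises by at least $t_-$ within $[a,b]$. Each passage of the phase from $(k-\frac12)\pi$ to $(k+\frac12)\pi$ then contains a $t_-$-valley. This gives the upper bound.

Conversely, let $W(b)-W(a)\ge t_+$ with $a<b$, and let $\varphi(a)=0$. Suppose $\varphi<\pi/2$ throughout $[a,b]$. Choose $y\in(a,b)$ with $W(y)=W(a)+t_+/2$. Both $y-a$ and $b-y$ are at least $t_+/2M$. From $(\tan\varphi)'\ge2m\tan\varphi+E$ we get

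$$\tan\varphi(y)\ge E\int_a^ye^{2(W(y)-W(x))}dx\ge Ee^{t_+}\int_0^{t_+/2M}e^{-2Mx}dx=1.$$

Likewise $(\cot\varphi)'\le-2m\cot\varphi-E$ gives

$$\cot\varphi(y)>E\int_y^be^{2(W(x)-W(y))}dx\ge1,$$

a contradiction. By order preservation, a rise by $t_+$ takes any $\varphi\ge k\pi$ to $\varphi\ge(k+\frac12)\pi$. A subsequent fall by $t_+$ takes it to $\varphi\ge(k+1)\pi$. This gives the lower bound. ∎

### B. Restriction to the zeros of the mass

An error of one level per box is too large for us, because most boxes contain no low-lying level when $K$ is large. Call an interval *active* if $|m|\le E$ somewhere in it. Let $\mathcal A_\ell$ be the event that $[0,\ell]$ is active.

**Lemma 2.** *Cut $[0,L]$ into boxes, of which $j$ are active. Then $Q_L$ differs from the sum of $Q$ over the active boxes by at most $3j+1$. Consequently the density $q$ of $Q$ satisfies*

$$\big|\,q-\ell^{-1}\mathbb E[Q_\ell;\mathcal A_\ell]\,\big|\le3\,\mathbb P(\mathcal A_\ell)/\ell.\tag{7}$$

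*Proof.* The inactive boxes form at most $j+1$ runs, and $m$ has one sign on each run. There $V=0$. Also $\Theta\le1$, since $\varphi'<0$ at $\varphi=3\pi/4$ if $m>E$, and at $\varphi=\pi/4$ if $m<-E$. Apply (5) at the at most $2j$ junctions between runs and active boxes or between two active boxes. Taking expectations and letting $L\to\infty$ gives (7). ∎

Let $B$ be fractional Brownian motion with $\mathbb EB(x)^2=2|x|^{2\kappa}$. Define an infinite measure on masses by

$$\mathbb Q[\Phi]=\int_{\mathbb R}\frac{d\mu}{\sqrt{2\pi}}\;\mathbb E\,\Phi(\mu+B).$$

It is translation invariant because $B$ has stationary increments.

**Lemma 3.** *Let $\delta=\max_{[0,\ell]}|m(x)-m(0)|$. For $k=0,1,2$,*

$$\mathbb E[\delta^k;\mathcal A_\ell]\le C\ell^{k\kappa}\min\{1,(E+\ell^\kappa)/\Delta\}.\tag{8}$$

*For fixed $\ell$ and $E$, the measure $\Delta\,\mathbb P(m\in\cdot\,;\mathcal A_\ell)$ on $C[0,\ell]$ converges weakly to $\mathbb Q(\,\cdot\,;\mathcal A_\ell)$ as $K\to\infty$.*

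*Proof.* Write $m(x)=m(0)p(x)+Y(x)$, where $p(x)=r(x/\lambda)$ and $Y$ is independent of $m(0)$. Conditioning lowers variances, so $Y$ also satisfies (2). By Kolmogorov's criterion, the $k$th moments of $\delta$ and $\|Y\|$ are at most $C_k\ell^{k\kappa}$ for every $k$. This proves (8) unless $E+\ell^\kappa<c\Delta$ for a small fixed $c$.

In that case $0\le1-p\le C\ell^{2\kappa}/\Delta^2\le\frac12$. On $\mathcal A_\ell$ we then have

$$|m(0)|\le2(E+\|Y\|),\qquad\delta\le2\|Y\|+C\ell^\kappa.\tag{9}$$

The density of $m(0)$ is at most $1/\Delta$. Integrating first over $m(0)$ gives (8).

As $K\to\infty$, we have $\Delta(1-p)\to0$ uniformly on $[0,\ell]$, so $Y\to B$ in law. For bounded continuous $\Phi$,

$$\Delta\,\mathbb E[\Phi;\mathcal A_\ell]=\int\frac{d\mu}{\sqrt{2\pi}}\,e^{-\mu^2/2\Delta^2}\,\mathbb E\big[(\Phi1_{\mathcal A_\ell})(\mu p+Y)\big].$$

For each path $B$, only two values of $\mu$ put $\mu+B$ on the boundary of $\mathcal A_\ell$. The integrand therefore converges for almost every $\mu$. By (9) it is dominated by a multiple of $1/(1+\mu^2)$. ∎

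On $\mathcal A_\ell$ we have $\|m\|\le E+2\delta$. Hence (4) and (8) make $\Theta_\ell$ and $V_\ell$ uniformly integrable in this limit.

### C. Localization length

Let $T_L(z)$ be the transfer matrix of (3) at complex energy $z$, and let $\gamma(z)=\lim L^{-1}\log\|T_L(z)\|$. For real $E$, Eq. (3) gives $\gamma(E)\le\mathbb E|m|$, and $\gamma(0)=0$. Since Ref. [3] averages over energy slices, we define the typical localization length by

$$\frac1{\xi(E)}=\frac1E\int_E^{2E}\gamma(E')\,dE'.$$

The Thouless formula takes the form

$$\gamma(z)=\int_0^\infty\log|1-z^2/t^2|\,dN(t).\tag{10}$$

We recall its proof, following Craig and Simon [15]. Each entry of $T_L$ is an even or odd entire function of exponential type. Its zeros are eigenvalues of a self-adjoint problem, and their counting function is $\Theta_L+O(1)$. Hadamard factorization and (4) give, for nonreal $z$,

$$\gamma(z)-\gamma(i)=\int\log\frac{|t^2-z^2|}{t^2+1}\,dN(t).$$

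The function $\gamma$ is the decreasing limit of $L^{-1}\mathbb E\log\|T_L\|$ along $L=2^j$, so it is subharmonic. The right side is subharmonic too, so the identity holds for every $z$. Subtracting its value at $z=0$ gives (10).

## III. Disorders with large correlation length

### A. The band center

**Theorem 1.** *Let $h=\log(E_*/E)$. As $h\to\infty$, uniformly in $K\ge1$,*

$$N(E)\sim\frac1\lambda\,n\!\left(\frac hK\right),\qquad\frac1{\xi(E)}\sim2\Delta\int_{h/K}^\infty n(s)\,ds.\tag{11}$$

*The function $n$ is positive, continuous and nonincreasing, and*

$$n(s)\sim c_\kappa s^{-\theta}\ \ (s\to0),\qquad n(s)\sim b_H(A/s)^{1/H}\ \ (s\to\infty),\qquad2\int_0^\infty n=\sqrt{2/\pi}.\tag{12}$$

*The constant $c_\kappa>0$ depends only on $\kappa$. The constant $b_H>0$ depends only on $H$, and $b_{1/2}=\frac12$.*

*Proof. Step 1: small $s$.* Superadditivity and translation invariance show that

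$$a(t)=\lim_{R\to\infty}R^{-1}\mathbb Q[V_R(t)]=\sup_RR^{-1}\mathbb Q[V_R(t)]$$

exists. It is positive for small $t$, because the mass changes from negative to positive on a set of positive $\mathbb Q$-measure. Self-similarity of $B$ gives $\mathbb Q[V_{bR}(b^{1+\kappa}t)]=b^\kappa\mathbb Q[V_R(t)]$. Hence $a(t)=a(1)t^{-\theta}$.

The count $V_R(1)$ is upper semicontinuous in $m$. The count with strict inequalities is lower semicontinuous, and lies between $V_R(t)$ and $V_R(1)$ for $t>1$. Use (6), (7) and Lemma 3, with $E=1$ in the definition of an active box. For $t>1$ and $R\ge1$ they give

$$\frac{\mathbb Q[V_R(t)]}R\le\liminf_{K\to\infty}\Delta\nu(1)\le\limsup_{K\to\infty}\Delta\nu(1)\le\frac{\mathbb Q[V_R(1)]}R+CR^{\kappa-1}.$$

The right side is finite, so $a$ is finite. Let $R\to\infty$ and then $t\downarrow1$. Since $\Delta\nu(1)=K^{-\theta}n(1/K)$, this proves the first formula in (12), with $c_\kappa=a(1)$.

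*Step 2: large $s$.* By (1), the process $w_T(x)=w(Tx)/(AT^H)$ converges in law to standard fractional Brownian motion of index $H$. Its increments have variance at most $C|x-y|^{2H}$. Its Hölder norm $Z$ of order $H/2$ on $[0,R]$ therefore has bounded moments. Since $V_R(1)\le RZ^{2/H}$, the valley counts are uniformly integrable.

The density of unit valleys of $w_T$ is $Tn(AT^H)$. By self-similarity, the density of $t$-valleys of the limit has the form $b_Ht^{-1/H}$. The semicontinuity argument of Step 1, now with the error $1/R$ from (6), gives $Tn(AT^H)\to b_H\in(0,\infty)$. For Brownian motion, successive $t$-extrema have mean spacing $t^2$ [16], so $b_{1/2}=\frac12$. Since $n$ is nonincreasing, it is positive everywhere.

*Step 3: continuity.* By (4) and (6), it suffices to show that $V_\ell(\cdot)$ almost surely has no jump at a given $s>0$, for integer $\ell$. Among the longest alternating sequences of falls and rises of size at least $s$ that form valleys, choose one with the largest total variation. Its turning points are local extrema of $w$ on $[0,\ell]$. A jump at $s$ forces one of its steps to equal $s$ exactly.

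In that case $X=\max_Jw-\min_{J'}w$ equals $s$ for some pair of intervals with rational endpoints. But $X$ is a convex functional of a Gaussian process, so its distribution function is log-concave [17]. This function is positive on $(0,\infty)$, and hence continuous there. So $\mathbb P(X=s)=0$ for each of the countably many pairs.

Steps 1–3 imply that $n(s')/n(s)\to1$ uniformly in $s$ as $s'/s\to1$. They also give

$$n(s/2)\le Cn(s),\qquad\nu(h)\ge c\,h^{-2}/\Delta\quad(h\ge1),\tag{13}$$

where we used $n(s)\ge c\min(s^{-\theta},s^{-2})$.

*Step 4: the density of states.* Let $E=e^{-h}$, $\ell=h^{3/(1-\kappa)}$ and $M=\ell^4$. The thresholds of Lemma 1 are $t_\pm=h+O(\log h)$. The upper bound of that lemma does not involve $M$. Lemmas 1 and 2, together with (4), give

$$N(E)\le\nu(t_-)+5\,\mathbb P(\mathcal A_\ell)/\ell,$$

$$N(E)\ge\nu(t_+)-7\,\mathbb P(\mathcal A_\ell)/\ell-\mathbb E\big[\|m\|;\mathcal A_\ell,\ \|m\|>M\big].$$

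By (8), $\mathbb P(\mathcal A_\ell)/\ell\le C\ell^{\kappa-1}/\Delta$. The last term is at most $M^{-1}\mathbb E[\|m\|^2;\mathcal A_\ell]\le C\ell^{3\kappa-4}/\Delta$. Thus, for large $h$ and all $K\ge1$,

$$\nu(h+C\log h)-\frac C{h^3\Delta}\le N(E)\le\nu(h-C\log h)+\frac C{h^3\Delta}.\tag{14}$$

By (13), this proves the first formula in (11).

*Step 5: the localization length.* We have

$$\int_1^2\log|1-y^2/s^2|\,dy=2\log_+(1/s)+O(\min\{1,s^{-2}\}).$$

Averaging (10) therefore gives

$$\frac1{\xi(E)}=2\int_0^E\frac{N(t)}t\,dt+O\!\left(E^2\int_E^\infty\frac{N(t)}{t^3}\,dt\right).$$

By Step 4, the first term is uniformly asymptotic to $2\int_h^\infty\nu=2\Delta\int_{h/K}^\infty n$. By (12) and (13), it is at least $c\,h\,\nu(h/2)$ and at least $c\Delta/h$.

Split the error integral at $t=\sqrt E$, and use $N(t)\le t+\Delta$ from (4). The error is $O(\nu(h/2)+\Delta E)$, which is $O(1/h)$ relative to the first term.

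*Step 6: the sum rule.* Take $K=h^2\to\infty$ in (11) and use $\gamma\le\Delta\sqrt{2/\pi}$. This gives $2\int n\le\sqrt{2/\pi}$.

For the reverse inequality we use the upward truncated variation [18],

$$U(s)=\sup\sum_i\big(w(b_i)-w(a_i)-s\big).$$

The supremum is over finite families of non-overlapping intervals $[a_i,b_i]\subset[0,L]$. The function $U$ is convex. It starts from $U(0+)=\int_0^L(w')_+$ and vanishes beyond the oscillation $\operatorname{osc}w$.

For almost every $s$, the number of intervals in an optimal family is $-U'(s)$. Each interval is a rise of at least $s$, or it could be dropped. Consecutive intervals are separated by a fall of at least $s$, or they could be merged. Hence $V_L(s)\ge-U'(s)-1$, and

$$\int_0^\infty V_L(s)\,ds\ge\int_0^L(w')_+-\operatorname{osc}w.$$

Take expectations and use (6) and $\mathbb E\operatorname{osc}w=O(L^H)$. Letting $L\to\infty$ gives $\int n\ge1/\sqrt{2\pi}$. ∎

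In particular, $N(2E)/N(E)$ and $\xi(2E)/\xi(E)$ tend to one as $E/E_*\to0$, uniformly in $K$. No choice of correlation length produces a power law at the band center.

### B. The pseudogap

The remaining energies are described by a universal function and by the constant-mass approximation

$$N_0(E)=\frac1\pi\,\mathbb E\sqrt{(E^2-m(0)^2)_+}.$$

**Theorem 2.** *For $E\ge E_*$, uniformly in $K\ge1$,*

$$N(E)=N_0(E)\big[1+O(\sqrt{E_*/E})\big].\tag{15}$$

*There is a positive continuous function $F_\kappa$, depending only on $\kappa$, such that*

$$N(\epsilon E_*)\sim\frac{E_*^2}\Delta F_\kappa(\epsilon)\qquad(K\to\infty),\tag{16}$$

*locally uniformly in $\epsilon>0$. It satisfies $F_\kappa(\epsilon)\sim c_\kappa|\log\epsilon|^{-\theta}$ as $\epsilon\to0$, and $F_\kappa(\epsilon)\sim\epsilon^2/(2\sqrt{2\pi})$ as $\epsilon\to\infty$.*

*Proof.* Take $\ell=1$ and $E\ge1$. By (3), the phase on $[0,1]$ lies between the phases for the constant mass $m(0)$ at energies $(E-\delta)_+$ and $E+\delta$. For a constant mass $\mu$ at energy $e\ge0$, the final phase is within $\pi$ of $\sqrt{(e^2-\mu^2)_+}$. Hence

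$$\Big|\pi\Theta_1-\sqrt{(E^2-m(0)^2)_+}\Big|\le\pi+\sqrt{2E\delta+\delta^2}.$$

The square root on the left vanishes outside $\mathcal A_1$. Thus (7) and (8) give $|N-N_0|\le C\sqrt E\min\{1,E/\Delta\}$. Since $N_0\ge cE\min\{1,E/\Delta\}$, Eq. (15) follows.

Next fix $E=\epsilon$ and put $F^R(\epsilon)=R^{-1}\mathbb Q[\Theta_R(\epsilon);\mathcal A_R]$. This is continuous in $\epsilon$ by dominated convergence. The functional $\Theta_R$ is continuous in $m$, so Lemmas 2 and 3 give

$$\limsup_{K\to\infty}|\Delta N(\epsilon)-F^R(\epsilon)|\le C(\epsilon+R^\kappa)/R.$$

Therefore $F^R$ converges locally uniformly as $R\to\infty$, and $\Delta N$ converges to the same limit $F_\kappa$. The latter convergence is locally uniform because $N$ is monotone.

As $K\to\infty$, we have $\Delta\nu(t)\to c_\kappa t^{-\theta}$ and $\Delta N_0(\epsilon)\to\epsilon^2/(2\sqrt{2\pi})$. Passing to this limit in (14) and (15) gives the two asymptotic forms. Monotonicity then gives positivity. ∎

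By (13)–(15), the quantity $\Delta N(E)/(EE_*)$ is large whenever $K$ and $|\log(E/E_*)|$ are both large. Hence the mean density $N(E)/E$ attains its minimum at an energy of order $E_*$, and

$$\min_E\frac{N(E)}E\sim K^{-\kappa/(1+\kappa)}\min_\epsilon\frac{F_\kappa(\epsilon)}\epsilon.$$

For $\kappa=\frac12$, both the position and the height of this minimum scale as $K^{-1/3}$. The exponents fitted in Ref. [9] for the minimum of $dN/dE$ are $0.351$ and $0.353$.

### C. Exponential and power-law correlations

The exponential correlation of Ref. [3] is $r(t)=e^{-|t|}$ with $\Delta^2=g/2\lambda$. It has

$$\kappa=H=\tfrac12,\qquad A^2=2,\qquad K=\sqrt{g\lambda/2},\qquad E_*=(g/2\lambda^2)^{1/3}.$$

A power law with a short-distance cutoff is $r(t)=(1+|t|/\alpha)^{-\alpha}$, with $0<\alpha<1$. It has $\kappa=\frac12$ and $H=1-\alpha/2$. Both models thus have $\theta=\frac13$ and the same amplitude, which we now compute.

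**Theorem 3.**

$$c_{1/2}=\frac{3^{1/3}\sqrt{2\pi}}{\Gamma(1/6)^2}\approx0.1167.$$

*Proof.* Under $\mathbb Q$ the mass is a Brownian motion with generator $\partial_\mu^2$. Let $\Lambda(x)$ be its occupation density at zero up to $x$. The occupation formula gives $\mathbb Q[\Lambda(R)]=R/\sqrt{2\pi}$.

*Step 1: a stable process.* Start the mass at zero, and let $S_l$ be the value of $W$ when $\Lambda$ first exceeds $l$. It is classical that $S$ is a symmetric stable process of index $\frac13$ [19]. We need its normalization.

For $k>0$ and $\mu\ge0$ set

$$\phi(\mu)=\frac{\mathrm{Ai}(e^{-i\pi/6}k^{1/3}\mu)}{\mathrm{Ai}(0)},\qquad\phi(-\mu)=\overline{\phi(\mu)}.$$

This function is bounded and solves $\phi''+ik\mu\phi=0$ away from zero. By the Itô–Tanaka formula, $\phi(m)e^{ikW+\Psi\Lambda}$ is a local martingale if $\Psi=-2\operatorname{Re}\phi'(0+)$. It is bounded until $\Lambda$ exceeds $l$. Optional stopping gives

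$$\mathbb Ee^{ikS_l}=e^{-l\chi|k|^{1/3}},\qquad\chi=-\sqrt3\,\frac{\mathrm{Ai}'(0)}{\mathrm{Ai}(0)}=3^{5/6}\frac{\Gamma(2/3)}{\Gamma(1/3)}.$$

*Step 2: the mean time for a unit rise.* Let $\bar\Lambda$ be the mean first-passage time above $1$ of $S-\inf S$, where the infimum is over the past. We use two classical formulas [20]. Started at $x\in(0,1)$, the process $S$ leaves $(0,1)$ after the mean time

$$e(x)=\frac{(x(1-x))^{1/6}}{\chi\,\Gamma(4/3)},$$

and it leaves upwards with probability

$$P(x)=\frac{\Gamma(1/3)}{\Gamma(1/6)^2}\int_0^x(y(1-y))^{-5/6}dy.$$

Start $S$ at $x$, and reset it to $x$ whenever it becomes negative. By Wald's identity, the reset process passes above $1$ after the mean time $e(x)/P(x)$. It always lies between $S-\inf S$ and $S-\inf S+x$. Scaling therefore gives

$$(1-x)^{1/3}\bar\Lambda\le e(x)/P(x)\le\bar\Lambda.$$

Letting $x\to0$,

$$\bar\Lambda=\frac{\Gamma(1/6)^2}{2\chi\,\Gamma(1/3)^2}.$$

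*Step 3: counting valleys.* Let $x_0$ be the first zero of $m$. For odd $j$, wait from $x_{j-1}$ until $W$ falls one unit below its running maximum, and let $x_j$ be the next zero of $m$. For even $j$, do the same with a unit rise above the running minimum.

The function $W$ is monotone between zeros of $m$. By symmetry and the strong Markov property, the increments $\Lambda(x_j)-\Lambda(x_{j-1})$ are independent and identically distributed, with mean $\bar\Lambda$.

Let $J=\min\{j:x_j>R\}$. Completing each fall and rise as early as possible maximizes the number of valleys, so

$$|2V_R(1)-J|\le2\cdot1_{\{x_0\le R\}}.$$

For each starting value of the mass, Wald's identity gives $\mathbb E\Lambda(x_J)=\bar\Lambda\,\mathbb EJ$. The pending fall or rise ends no later than one started afresh at the first zero after $R$. Hence

$$0\le\mathbb E[\Lambda(x_J)-\Lambda(R)]\le\bar\Lambda\,\mathbb P(x_0\le R).$$

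Integrate over the starting value and use $\mathbb Q(x_0\le R)=O(\sqrt R)$. The result is

$$2\bar\Lambda\,\mathbb Q[V_R(1)]=R/\sqrt{2\pi}+O(\sqrt R).$$

Thus $c_{1/2}=1/(2\sqrt{2\pi}\,\bar\Lambda)$. The identity $\Gamma(\frac13)\Gamma(\frac23)=2\pi/\sqrt3$ completes the proof. ∎

**Table 1.** Leading behavior for exponential correlation with $g\lambda\gg1$. Here $h=\log(E_*/E)$ and $K=\sqrt{g\lambda/2}$.

| Range | $N(E)$ | $\xi(E)$ |
|---|---|---|
| $E\gg E_*$ | $N_0(E)$ | not treated |
| $E$ of order $E_*$ | $(E_*^2/\Delta)\,F_{1/2}(E/E_*)$ | not treated |
| $1\ll h\ll K$ | $\dfrac{3^{1/3}\sqrt{2\pi}}{\Gamma(1/6)^2\,\lambda}\left(\dfrac Kh\right)^{1/3}$ | $\sqrt{\pi\lambda/g}$ |
| $h$ of order $K$ | $\lambda^{-1}n(h/K)$ | $\big(2\Delta\int_{h/K}^\infty n\big)^{-1}$ |
| $h\gg K$ | $g/2h^2$ | $h/g$ |

The last row reproduces the white-noise results [2]. It sets in only when $|\log(E/E_*)|\gg\sqrt{g\lambda}$. The third row is the new singularity, and there the localization length stays on a plateau. The central peak contains of order $K^{1/3}$ states per correlation length, and this law accounts for its tail. Formal differentiation would give $\rho(E)\propto1/(Eh^{4/3})$ in place of Dyson's $1/(Eh^3)$.

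For the power-law correlation, the first three rows do not depend on $\alpha$, with the plateau written as $\xi=\sqrt{\pi/2}/\Delta$. The last row becomes $N\propto h^{-2/(2-\alpha)}$ and $\xi\propto h^{\alpha/(2-\alpha)}$, as expected from the scaling arguments of Refs. [6,7].

The largest value studied in Ref. [3], $g\lambda=12$, corresponds to $K\approx2.4$. Theorem 1 says that, for the Gaussian model, powers fitted there can only be effective exponents over a finite range.

### D. Nonstationary mass

Reference [3] finally considers the disorder of de Moura and Lyra [21], for which $\mathbb E(m(x)-m(y))^2\propto|x-y|^{\omega-1}$. We take $1<\omega<3$, without any size-dependent normalization. In suitable units this is $m=B$ with $\kappa=(\omega-1)/2$. Here the new singularity persists down to zero energy.

**Theorem 4.** *For $m=B$ and each $E>0$, the mean number of eigenvalues in $(0,E]$ on $[0,L]$ is asymptotic to*

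$$\frac{L^{1-\kappa}}{\sqrt2\,(1-\kappa)}\,F_\kappa(E)\qquad(L\to\infty).$$

*As $E\to0$, the coefficient $F_\kappa(E)$ is asymptotic to $c_\kappa|\log E|^{-(3-\omega)/(1+\omega)}$.*

*Proof.* Put $\Delta_x=\sqrt2\,x^\kappa$. On $[x,x+R]$ write $m(x+y)=m(x)p_x(y)+Y_x(y)$, where $Y_x$ is independent of $m(x)$ and

$$p_x(y)=\frac{(x+y)^{2\kappa}+x^{2\kappa}-y^{2\kappa}}{2x^{2\kappa}}.$$

For fixed $R$, we have $\Delta_x|p_x-1|=O(x^{-\kappa}+x^{\kappa-1})\to0$ as $x\to\infty$. The proof of Lemma 3 therefore applies to this box, with $\Delta_x$ in place of $\Delta$.

An active box thus contributes $(RF^R(E)+o(1))/\Delta_x$ to the mean of $\Theta$. The probability that the box is active is at most $C(E+R^\kappa)/\Delta_x$ for large $x$. Sum over $x=R,2R,\dots$, using the first part of Lemma 2 and

$$R\sum_{x\le L}\Delta_x^{-1}\sim\frac{L^{1-\kappa}}{\sqrt2\,(1-\kappa)}.$$

Let $L\to\infty$ and then $R\to\infty$. The last assertion follows from Theorem 2. ∎

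For the value $\omega=1.5$ examined in Ref. [3], the logarithmic exponent is $3/5$. The mean number of levels in any bounded energy window grows only as $L^{3/4}$.

## IV. Conclusion

We have obtained the band-center behavior of the Gaussian random-mass Dirac fermion uniformly in the correlation length. The change reported in Ref. [3] as a phase transition is a crossover, governed by the single variable $\log(E_*/E)/(\Delta\lambda)$.

When this variable is large, the tail of the correlation determines the singularity. When it is small, the short-distance roughness of the mass does, and the logarithmic exponent is $(1-\kappa)/(1+\kappa)$. For the exponential and cutoff power-law models this exponent is $1/3$, with the amplitude given in Theorem 3. Together with Theorem 2, this determines the leading behavior of $N(E)$ at every energy as $\Delta\lambda\to\infty$.

Our statements concern the integrated density of states and the energy-averaged Lyapunov exponent. We have not proved pointwise asymptotics for $\rho(E)$ or $\gamma(E)$. The functions $n$ and $F_\kappa$ are characterized by convergent limits, and closed forms for them remain open.
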